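\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title{Patterson--Sullivan distributions as time averages of Wigner distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a compact locally symmetric space of rank one, the Wigner and the Patterson--Sullivan distributions of a pair of Laplace eigenfunctions agree in the high energy limit. This is due to Anantharaman and Zelditch for surfaces and to Hilgert and Schr\"oder in general. We give a short proof which needs neither stationary phase nor polynomial bounds for boundary values. Transported by the geodesic flow, a Wigner distribution satisfies a second order ordinary differential equation. This equation keeps it within $O(1/\lambda)$ of its initial value for all positive times, and its time average is exactly the normalized Patterson--Sullivan distribution. No assumption on the distance between the two spectral parameters is needed.\\

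\textit{Mathematics Subject Classification:} Primary 53C35; Secondary 58J50, 58J51.\\

\textit{Key words and phrases:} Wigner distributions, Patterson--Sullivan distributions, geodesic flow, boundary values, principal series.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a new proof of the comparison theorem of Hilgert and Schr\"oder \cite{HS}, which extends a result of Anantharaman and Zelditch \cite{AZ1} from hyperbolic surfaces to rank one. The theorem belongs to the theory of quantum ergodicity, where one asks for the high energy limits of the Wigner distributions of eigenfunctions. It says that one may study instead the Patterson--Sullivan distributions, which transform exactly under the geodesic flow.

We first fix the setting. Let $G=KAN$ be a connected noncompact semisimple Lie group of real rank one with finite center, $X=G/K$ its symmetric space and $B$ the boundary of $X$. Let $\Gamma\subset G$ be discrete, co-compact and torsion free, and put $X_\Gamma=\Gamma\backslash X$. Choose an orthonormal basis of $L^2(X_\Gamma)$ of real-valued functions $\phi_j$ with
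\[
\Delta\phi_j=-(\lambda_j^2+\rho^2)\phi_j,\qquad \lambda_j\ge0\ \text{ or }\ i\lambda_j\in(0,\rho].
\]
(The notation is explained in Section \ref{prelim}.) Each $\phi_j$ is the Poisson transform of a distribution $T_j$ on $B$. For a symbol $f\in C^\infty(SX_\Gamma)$, viewed as a function on $SX=X\times B$, the equivariant quantization of \cite{Z1,HS} and the \emph{Wigner distributions} are given by
\begin{equation}\label{wigner}
\begin{split}
\Op(f)\phi_j(z)&=\int_B f(z,b)\,e^{(i\lambda_j+\rho)\langle z,b\rangle}\,T_j(db),\\
W_{j,k}(f)&=\langle \Op(f)\phi_j,\phi_k\rangle_{L^2(X_\Gamma)}.
\end{split}
\end{equation}
The \emph{Patterson--Sullivan distribution} $PS_{j,k}$ on $SX$ integrates a test function along geodesics, with a weight, and applies $T_j\otimes T_k$ to the resulting function of the two endpoints (Definition \ref{defPS}). Fix $\chi\in C_c^\infty(X)$ with $\sum_{\gamma\in\Gamma}\chi(\gamma z)=1$, and put
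\[
\widehat{PS}_{j,k}(f)=\frac{PS_{j,k}(\chi f)}{PS_{k,k}(\chi)},\qquad
L_\mu u(g)=\int_N e^{-(i\mu+\rho)H(nw)}u(gn)\,dn .
\]
The first result is the exact formula of \cite[Theorems 1.1 and 1.2]{HS}.

\begin{thm}\label{exact}
For all $j,k$ and $f\in C^\infty(SX_\Gamma)$ we have $W_{j,k}(f)=PS_{j,k}\big(L_{\lambda_k}(\chi f)\big)$.
\end{thm}

The main result is the asymptotic formula. In \cite[Theorem 1.3]{HS} it is stated for sequences with $\lambda_j,\lambda_k\to\infty$ and $|\lambda_j-\lambda_k|$ bounded. We prove it for all pairs. Here $\|\cdot\|_r$ is a $C^r$-norm.

\begin{thm}\label{main}
There are $C$ and $r$, depending only on $G$ and $\Gamma$, such that for $\lambda_j\ge0$, $\lambda_k>0$ and $f\in C^\infty(SX_\Gamma)$,
\[
\big|W_{j,k}(f)-\widehat{PS}_{j,k}(f)\big|\le \frac{C\|f\|_r}{\lambda_k}.
\]
\end{thm}

Let $f_t$ be the composition of $f$ with the geodesic flow at time $t$. Theorem \ref{main} follows at once by averaging the first of the next two statements over $t$ and applying the second.

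\begin{thm}\label{average}
Let $\lambda_j\ge0$, $\lambda_k>0$ and $y_f(t)=e^{i(\lambda_j-\lambda_k)t}\,W_{j,k}(f_t)$.
\begin{itemize}
\item[\rm(i)] For all $t\geq0$ we have $|y_f(t)-W_{j,k}(f)|\le C\|f\|_r/\lambda_k$, where $C$ and $r$ depend only on $G$ and $\Gamma$.
\item[\rm(ii)] $PS_{k,k}(\chi)\neq0$, and $\displaystyle\widehat{PS}_{j,k}(f)=\lim_{s\to\infty}\frac1s\int_0^s y_f(t)\,dt$.
\end{itemize}
\end{thm}

The earlier proofs of the asymptotic formula and of its variants \cite{AZ1,HS,S,AZ2,HHS,DP} expand the oscillatory integral $L_{\lambda_k}(\chi f)$ by stationary phase. To pair this expansion with $T_j\otimes T_k$ one needs a bound for the boundary values which is polynomial in the eigenvalue, and a non-stationary phase estimate near the diagonal of $B\times B$. The polynomial loss is then recovered by expanding to high order and inverting the series, or by an induction on the order. These steps do not occur here. Part (i) is variation of constants for an equation $y''+2i\lambda_k y'=\cdots$, and does not involve $PS_{j,k}$. Part (ii) is an approximate identity argument for one fixed pair of eigenfunctions, so it needs no uniformity. Apart from the structure theory of $G$ and standard analysis, we quote only the bijectivity of the Poisson transform. In particular we prove the bound for $W_{j,k}$ which is usually taken from the pseudodifferential calculus.

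Several ingredients are known. For surfaces, the distribution $U$ of Section \ref{secW} and the identity in Lemma \ref{casimir} are due to Zelditch \cite{Z1,Z2}; see \cite{SV} for related identities in higher rank. Improving a growth exponent step by step through a differential equation, and finding the boundary value as a leading coefficient, are classical techniques in the asymptotics of eigenfunctions; see \cite{BS}. Lemma \ref{isometry} appears in \cite{HS} with another proof. Lemma \ref{kernel} is the computation behind the exact formula of \cite{AZ1,HS}, carried out for a more general vector. For surfaces, Han \cite{Ha} has recently proved an Egorov theorem for eigenfunctions which holds forward in time on all logarithmic scales, using a Schr\"odinger equation along horocycles. Theorem \ref{average}(i) is a result of the same kind, and we claim no priority for it on surfaces. Our contribution is the time average formula (ii) and the resulting proof of Theorem \ref{main}.

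\section{Preliminaries}\label{prelim}

This section fixes notation and lists the standard facts we use; see \cite{He1,He2}.

\subsection*{Groups and Measures}

Let $H_0$ be the unit vector, for the Killing form, in the positive chamber of the Lie algebra of $A$. Put $a_t=\exp(tH_0)$ and $a_t^{\,s}=e^{st}$. Linear forms on $\rr H_0$ are identified with their values at $H_0$. Thus the positive roots are a number $\alpha>0$ and possibly $2\alpha$, and their half sum with multiplicities is a number $\rho>0$. We write the Iwasawa decomposition as $g\in\kk(g)\,a_{H(g)}N$, with $\kk(g)\in K$ and $H(g)\in\rr$.

Let $M$ be the centralizer of $A$ in $K$, and let $w\in K$ represent the nontrivial Weyl group element. Then $w$ normalizes $M$, and $a_tw=wa_{-t}$. Put $\overline N=wNw^{-1}$. The explicit formula for $H$ on $\overline N$ \cite[Ch.~IX, Theorem 3.8]{He1} shows that $H(n^{-1}w)=H(nw)\geq0$ for $n\in N$.

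Compact groups and their quotients have total mass one. Fix Haar measures $da$ and $dn$, and let $o=K\in X$. We normalize the invariant measure on $X$ by $\int_Xu\,dz=\int_{AN}u(an\cdot o)\,da\,dn$, and that on $G$ so that it projects to $dz$. The map $n\mapsto a_tna_{-t}$ multiplies volumes in $N$ by $e^{2\rho t}$.

\subsection*{Boundary and Geodesic Flow}

The boundary is $B=K/M=G/MAN$, with base point $b_+$ and opposite point $b_-=w\cdot b_+$. By the Bruhat decomposition, the maps
\[
N\to B\setminus\{b_+\},\quad n\mapsto n\cdot b_-,\qquad\qquad
\overline N\to B\setminus\{b_-\},\quad \bar n\mapsto\bar n\cdot b_+
\]
are diffeomorphisms. The map $g\mapsto(g\cdot b_+,g\cdot b_-)$ identifies $G/MA$ with the complement $B^{(2)}$ of the diagonal in $B\times B$. The map $g\mapsto (g\cdot o,g\cdot b_+)$ identifies $SX=G/M$ with $X\times B$. The horocycle bracket is $\langle g\cdot o,xM\rangle=-H(g^{-1}x)$ for $x\in K$.

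Write $R(g')f(g)=f(gg')$, so that $f_t=R(a_t)f$. The Lie algebra of $G$ acts by left invariant vector fields. Give $AN\cong X$ the metric of $X$, and choose an orthonormal basis $(Y_l)$ of the Lie algebra of $N$ with $[H_0,Y_l]=\alpha_lY_l$, $\alpha_l\in\{\alpha,2\alpha\}$. On right $K$-invariant functions on $G$,
\begin{equation}\label{laplace}
\Delta=H_0^2-2\rho H_0+\textstyle\sum_lY_l^2 .
\end{equation}
Indeed, on $AN$ this is the formula for the Laplacian of a left invariant metric, and both sides commute with left translations by $G$.

Extend $H_0,(Y_l)$ to a basis of the Lie algebra of $G$ consisting of eigenvectors of $\ad H_0$. For $f\in C^\infty(\Gamma\backslash G)$ let $\|f\|_r$ be the largest sup norm of a derivative of $f$ of order at most $r$ in this basis. The eigenvalues of $\ad H_0$ lie in $[-2\alpha,2\alpha]$, so for $t\ge0$
\begin{equation}\label{flow}
Y_l(f_t)=e^{-\alpha_lt}(Y_lf)_t,\qquad \|f_t\|_r\le e^{2\alpha rt}\|f\|_r .
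\end{equation}

\section{Helgason Boundary Values}\label{secB}

Here we describe the boundary values in the language of the principal series, and prove two lemmas about these representations.

\subsection*{The Poisson Transform}

For $\lambda\in\cc$ let
\[
V_\lambda=\{h\in C^\infty(G):h(gman)=a^{-(i\lambda+\rho)}h(g)\},\qquad \pi(g)h=h(g^{-1}\,\cdot\,).
\]
Restriction to $K$ identifies $V_\lambda$ with $C^\infty(B)$, so distributions on $B$ act on $V_\lambda$. For real $\lambda$, the representation $\pi$ preserves the inner product of $L^2(B)$. The constant function corresponds to $\one_\lambda=e^{-(i\lambda+\rho)H}$, and $\pi(g)\one_\lambda$ corresponds to $b\mapsto e^{(i\lambda+\rho)\langle g\cdot o,b\rangle}$. The following theorem underlies the very definition of $W_{j,k}$ and $PS_{j,k}$; see \cite{OS}, \cite{BS} or \cite[pp.~507--508]{He2}.

\begin{thm}\label{poisson}
Let $\re(i\lambda)\ge0$. The map sending $T\in\mathcal D'(B)$ to the function $g\cdot o\mapsto T(\pi(g)\one_\lambda)$ is a bijection onto the space of solutions of $\Delta\phi=-(\lambda^2+\rho^2)\phi$ on $X$ which grow at most exponentially in the distance to $o$.
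\end{thm}

Let $T_j$ be the preimage of $\phi_j$. By injectivity, $T_j\circ\pi(\gamma)=T_j$ for $\gamma\in\Gamma$. Hence
\[
\Phi_j:V_{\lambda_j}\to C^\infty(\Gamma\backslash G),\qquad \Phi_j(h)(g)=T_j(\pi(g)h)
\]
is a continuous map with $\Phi_j\,\pi(g)=R(g)\,\Phi_j$ and $\Phi_j(\one_{\lambda_j})=\phi_j$.

\begin{lem}\label{isometry}
If $\lambda_j$ is real, then $\|\Phi_j(h)\|_{L^2(\Gamma\backslash G)}=\|h\|_{L^2(B)}$.
\end{lem}

\begin{proof}
Write $\one=\one_{\lambda_j}$. The function $g\cdot o\mapsto\langle R(g)\phi_j,\phi_j\rangle$ is a bounded $K$-invariant eigenfunction with the eigenvalue of $\phi_j$, and it equals $1$ at $o$. Its boundary value is therefore $K$-invariant of mass one, that is, equal to $db$. So $\langle R(g)\phi_j,\phi_j\rangle=\langle\pi(g)\one,\one\rangle$. By unitarity, $\Phi_j$ is isometric on the span of the $\pi(g)\one$. This span is dense in $C^\infty(B)$, by Hahn--Banach and the injectivity in Theorem \ref{poisson}.
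\end{proof}

\subsection*{An Approximate Identity}

On $V_\mu$ consider the one-parameter group $S_t=e^{(\rho-i\mu)t}\pi(a_{-t})$. Since $a_t\bar n=(a_t\bar na_{-t})a_t$ and $a_tnw=(a_tna_{-t})wa_{-t}$, it acts in the two Bruhat charts by
\begin{equation}\label{charts}
S_th(\bar n)=e^{-2i\mu t}\,h(a_t\bar na_{-t}),\qquad S_th(nw)=e^{2\rho t}\,h(a_tna_{-t}w).
\end{equation}

\begin{lem}\label{approx}
Let $\mu$ be real and $q\in V_\mu$ with $q(e)=0$. Then $S_tq\to0$ in $C^\infty(B\setminus\{b_-\})$ as $t\to\infty$, and $\int_N|q(nw)|\,dn<\infty$.
\end{lem}

\begin{proof}
In exponential coordinates on $\overline N$, conjugation by $a_t$ is a linear map of norm $e^{-\alpha t}$. Since $q(e)=0$, the first formula in \eqref{charts} shows that $S_tq$ and each of its derivatives are $O(e^{-\alpha t})$ on compact subsets of $B\setminus\{b_-\}$.

Choose a compact shell $\Omega\subset N\setminus\{e\}$ whose dilates $a_t\Omega a_{-t}$, $t=0,1,2,\dots$, cover $N$ outside a compact set. Then $\Omega\cdot b_-$ is compact in $B\setminus\{b_-\}$, and the second formula in \eqref{charts} gives
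\[
\int_{a_t\Omega a_{-t}}|q(nw)|\,dn=\int_\Omega|S_tq(nw)|\,dn=O(e^{-\alpha t}).
\]
Now sum over $t$.
\end{proof}

\section{Wigner Distributions}\label{secW}

In this section we derive the differential equation for $y_f$ and deduce Theorem \ref{average}(i). From now on we write $\lambda=\lambda_j$, $\mu=\lambda_k$, $\delta=\lambda-\mu$ and $W=W_{j,k}$.

\subsection*{Invariance Properties}

For $u\in C_c^\infty(G)$ put
\[
Qu(g)=\int_M\int_A\int_N u(gman)\,a^{i\lambda+\rho}\,dn\,da\,dm,\qquad U(u)=T_j(Qu).
\]
The map $Q$ takes values in $V_\lambda$ and commutes with left translations. So $U$ is a left $\Gamma$-invariant distribution on $G$. A change of variables gives
\begin{equation}\label{Uinv}
U\big(R(ma_tn)u\big)=e^{(\rho-i\lambda)t}\,U(u).
\end{equation}
For $F\in C^\infty(\Gamma\backslash G)$ put $U_\Gamma(F)=U(\chi F)$. If $\chi'\in C_c^\infty(G)$ also satisfies $\sum_\gamma\chi'(\gamma\,\cdot)=1$, then
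\[
U(\chi F)=\sum_\gamma U\big(\chi\,\chi'(\gamma\,\cdot)F\big)=\sum_\gamma U\big(\chi(\gamma^{-1}\cdot)\,\chi'F\big)=U(\chi'F).
\]
Taking right translates of $\chi$ for $\chi'$, we see that $U_\Gamma$ satisfies \eqref{Uinv} as well.

Let $b=xM$ with $x\in K$, and $z=xan\cdot o$. Then $(z,b)=xanM$ and $e^{\langle z,b\rangle}=a^1$. So if we write $W(f)=\int_X\chi\,\phi_k\Op(f)\phi_j\,dz$ and move the integral over $X$ inside $T_j$, we obtain
\begin{equation}\label{WU}
W(f)=U_\Gamma(f\phi_k).
\end{equation}
We use \eqref{WU} to define $W(f)$, and hence $y_f$, for all $f\in C^\infty(\Gamma\backslash G)$. By \eqref{Uinv}, $W(f)$ depends only on the average of $f$ over $M$.

\begin{lem}\label{casimir}
$W\big((H_0+i\lambda+i\mu)(H_0+i\delta)f\big)+\sum_lW(Y_l^2f)=0$.
\end{lem}

\begin{proof}
Differentiating \eqref{Uinv} gives $U_\Gamma(Y_lF)=0$ and $U_\Gamma(H_0F)=(\rho-i\lambda)U_\Gamma(F)$. By the product rule,
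\[
U_\Gamma(f\cdot Y_lF)=-U_\Gamma(Y_lf\cdot F),\qquad
U_\Gamma\big(f\cdot(H_0-\rho)F\big)=-U_\Gamma\big((H_0+i\lambda)f\cdot F\big).
\]
By \eqref{laplace} we have $\big((H_0-\rho)^2+\mu^2+\sum_lY_l^2\big)\phi_k=0$. Multiply this by $f$, apply $U_\Gamma$, and use each rule twice. We find that $W$ annihilates $\big((H_0+i\lambda)^2+\mu^2+\sum_lY_l^2\big)f$, which is the claim.
\end{proof}

\begin{lem}\label{bounded}
Let $\lambda$ be real and $r_0=2\dim B$. Then $|W(f)|\le C\|f\|_{r_0}$, with $C$ independent of $j$ and $k$.
\end{lem}

\begin{proof}
We may assume that $f$ is $M$-invariant. Define $h_g\in V_\lambda$ by $h_g(x)=f(gx)$ for $x\in K$. Then $\pi(g)h_g$ is the function $b\mapsto f(g\cdot o,b)e^{(i\lambda+\rho)\langle g\cdot o,b\rangle}$, so $\Op(f)\phi_j(g\cdot o)=\Phi_j(h_g)(g)$.

Let $(e_p)$ be an orthonormal eigenbasis of the invariant Laplacian on the sphere $B$, with eigenvalues $-\nu_p$. Expand $h_g=\sum_pc_p(g)e_p$ in $C^\infty(B)$. The $c_p$ are $\Gamma$-invariant, and integration by parts on $B$ gives $|c_p|\le C(1+\nu_p)^{-\dim B}\|f\|_{r_0}$. These bounds are summable in $p$. Since $\Op(f)\phi_j=\sum_pc_p\,\Phi_j(e_p)$, Lemma \ref{isometry} gives $\|\Op(f)\phi_j\|_{L^2}\le\sum_p\sup|c_p|\le C\|f\|_{r_0}$.
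\end{proof}

\subsection*{Proof of Theorem \ref{average}(i)}

Let $\lambda\ge0$ and $\mu>0$. Constants are independent of $j,k,f$ and $t$. As the spectrum is discrete, $1/\mu\le C$.

We have $y_f'(t)=e^{i\delta t}W\big((H_0+i\delta)f_t\big)$. So Lemma \ref{casimir}, applied to $f_t$, and \eqref{flow} give
\begin{equation}\label{ode}
y_f''+2i\mu\,y_f'=-\sum_le^{-2\alpha_lt}\,y_{Y_l^2f}\,.
\end{equation}
The initial value is $y_f(0)=W(f)$. For the initial derivative, Lemma \ref{casimir} reads
\[
i(\lambda+\mu)\,y_f'(0)=-W\Big(H_0^2f+i\delta H_0f+\sum_lY_l^2f\Big).
\]
Since $|\delta|\le\lambda+\mu$, Lemma \ref{bounded} yields $|y_f'(0)|\le C\|f\|_{r_0+2}$.

Put $E(t)=(1-e^{-2i\mu t})/(2i\mu)$, so that $|E|\le1/\mu$. Variation of constants in \eqref{ode} gives
\begin{equation}\label{duhamel}
y_f(t)-W(f)=E(t)\,y_f'(0)-\sum_l\int_0^tE(t-s)\,e^{-2\alpha_ls}\,y_{Y_l^2f}(s)\,ds .
\end{equation}
Suppose that, for some integer $p\ge1$ and some $r\geq r_0$,
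\begin{equation}\label{hyp}
|y_f(t)|\le Ce^{p\alpha t}\|f\|_r\qquad\text{for all $t\geq0$ and all $f\in C^\infty(\Gamma\backslash G)$.}
\end{equation}
By Lemma \ref{bounded} and \eqref{flow}, this holds for $p=2r_0$. Insert \eqref{hyp} into \eqref{duhamel}, and use $\alpha_l\geq\alpha$ and $\int_0^te^{(p-2)\alpha s}\,ds\le e^{(p-1)\alpha t}/\alpha$. We obtain
\begin{equation}\label{step}
|y_f(t)-W(f)|\le\frac{C}{\mu}\,e^{(p-1)\alpha t}\,\|f\|_{r+2}.
\end{equation}
In particular \eqref{hyp} holds with $(p-1,r+2)$ in place of $(p,r)$. After finitely many steps we reach $p=1$, and then \eqref{step} is the assertion. \qed

\section{Patterson--Sullivan Distributions}\label{secPS}

We now recall the definition of $PS_{j,k}$ from \cite{HS} and relate it to $U$. In this section $\lambda$ and $\mu$ need not be real.

\subsection*{The Weighted Radon Transform}

The function $d(g)=e^{(i\lambda+\rho)H(g)+(i\mu+\rho)H(gw)}$ on $G/M$ satisfies $d(ga)=a^{i\delta}d(g)$. For a function $u$ on $G/M$ put
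\[
\mathcal Ru(g\cdot b_+,g\cdot b_-)=\int_Ad(ga)\,u(ga)\,da .
\]
This is integration of $du$ over the fibers of $G/M\to G/MA$. It therefore maps $C_c^\infty(G/M)$ continuously into $C_c^\infty(B^{(2)})\subset C^\infty(B\times B)$.

\begin{defn}\label{defPS}
If $\mathcal Ru$ exists and extends smoothly from the dense set $B^{(2)}$ to $B\times B$, put $PS_{j,k}(u)=(T_j\otimes T_k)(\mathcal Ru)$.
\end{defn}

In particular $PS_{j,k}$ is a distribution on $SX$. For $j=k$ the weight $d$ is constant along geodesics, and $PS_{j,j}$ is the diagonal distribution of \cite{HS}.

\begin{lem}\label{kernel}
Let $u\in C_c^\infty(G/M)$, let $h\in V_\mu$ be left $M$-invariant, and put
\[
L^hu(g)=\int_Nh(n^{-1}w)\,u(gn)\,dn .
\]
Then $\mathcal R(L^hu)$ extends smoothly to $B\times B$, and $U\big(u\,\Phi_k(h)\big)=PS_{j,k}(L^hu)$.
\end{lem}

\begin{proof}
The function $L^hu$ is right $M$-invariant, because $M$ normalizes $N$ and is normalized by $w$. Consider the smooth function
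\[
I(g,g')=\int_{AN}u(gan)\,h(n^{-1}a^{-1}g^{-1}g')\,a^{i\lambda+\rho}\,da\,dn
\]
on $G\times G$. As a function of $g'$ it lies in $V_\mu$. As a function of $g$ it is $Q(u\,h(\,\cdot^{-1}g'))$, so it lies in $V_\lambda$. Its restriction to $K\times K$ is thus a smooth function on $B\times B$. By the definitions of $U$ and $\Phi_k$ and Fubini's theorem for distributions, $U(u\,\Phi_k(h))=(T_j\otimes T_k)(I)$.

The value of this function at $(g\cdot b_+,g\cdot b_-)$ is $I(\kk(g),\kk(gw))=d(g)\,I(g,gw)$. Since $h(n^{-1}a^{-1}w)=h(n^{-1}wa)=a^{-(i\mu+\rho)}h(n^{-1}w)$, it equals
\[
d(g)\int_Aa^{i\delta}\,L^hu(ga)\,da=\mathcal R(L^hu)(g\cdot b_+,g\cdot b_-).\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{exact}}

Take $u=\chi f$ and $h=\one_\mu$ in Lemma \ref{kernel}. The left side is $W(f)$ by \eqref{WU}. On the right side $L^h=L_\mu$, because $H(n^{-1}w)=H(nw)$. \qed

\section{Proof of Theorem \ref{main}}

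It remains to prove Theorem \ref{average}(ii). Fix $j,k$ with $\lambda\geq0$ and $\mu>0$, fix $f\in C^\infty(SX_\Gamma)$, and put $u=\chi f$. Define
\[
q=\one_\mu+\frac1{2i\mu}\,\frac{d}{dt}\Big|_{t=0}S_t\one_\mu\ \in V_\mu .
\]
This vector is left $M$-invariant. Since $S_t\one_\mu(e)=e^{-2i\mu t}$ by \eqref{charts}, we have $q(e)=0$. So by Lemma \ref{approx} the integral
\[
\kappa(\mu)=\int_Nq(nw)\,dn
\]
converges absolutely. All we need to know about this number is that it depends only on $\mu$.

\begin{prop}\label{limit}
$\displaystyle\lim_{t\to\infty}\Big(y_f(t)+\frac{y_f'(t)}{2i\mu}\Big)=\kappa(\mu)\,PS_{j,k}(\chi f)$.
\end{prop}

\begin{proof}
By \eqref{WU} and \eqref{Uinv},
\[
y_f(t)=e^{i\delta t}\,U_\Gamma(f_t\,\phi_k)=e^{(\rho-i\mu)t}\,U_\Gamma\big(f\,R(a_{-t})\phi_k\big)=U\big(u\,\Phi_k(S_t\one_\mu)\big).
\]
Hence $y_f+y_f'/(2i\mu)=U(u\,\Phi_k(S_tq))$.

Choose an $M$-invariant $\eta\in C^\infty(B)$ which equals $1$ near $b_-$ and $0$ near $b_+$. By Lemma \ref{approx}, $(1-\eta)S_tq\to0$ in $C^\infty(B)$, so this part of $S_tq$ contributes nothing to the limit. By Lemma \ref{kernel}, the part $\eta S_tq$ contributes $PS_{j,k}(L^{\eta S_tq}u)$.

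Put $\Psi(n)=\eta(n^{-1}\cdot b_-)\,R(n)u$. Since $\eta$ vanishes near $b_+$, this is a continuous and compactly supported map from $N$ to the smooth functions on $G$ with support in a fixed compact set. By the second formula in \eqref{charts} and dominated convergence,
\[
L^{\eta S_tq}u=\int_Nq(n^{-1}w)\,\Psi(a_{-t}na_t)\,dn\ \longrightarrow\ \kappa(\mu)\Psi(e)=\kappa(\mu)\,u
\]
in $C_c^\infty(G/M)$. As $PS_{j,k}$ is a distribution, the proposition follows.
\end{proof}

For $j=k$ and $f=1$ we have $y_f\equiv\|\phi_k\|^2=1$, so the proposition gives
\begin{equation}\label{pairing}
\kappa(\mu)\,PS_{k,k}(\chi)=1 .
\end{equation}
Thus $PS_{k,k}(\chi)\ne0$, and for general $j$ and $f$ the limit in Proposition \ref{limit} is $\widehat{PS}_{j,k}(f)$. Since $y_f$ is bounded by Theorem \ref{average}(i), the mean of $y_f'$ over $[0,s]$ tends to $0$. Hence the mean of $y_f$ tends to $\widehat{PS}_{j,k}(f)$. This proves Theorem \ref{average}(ii). Finally,
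\[
\big|\widehat{PS}_{j,k}(f)-W_{j,k}(f)\big|\le\sup_{t\ge0}\big|y_f(t)-W_{j,k}(f)\big|\le\frac{C\|f\|_r}{\lambda_k},
\]
which is Theorem \ref{main}. \qed

\begin{rem}
Theorem \ref{average}(ii) also shows that $\widehat{PS}_{j,k}$ does not depend on $\chi$, and that $\widehat{PS}_{j,k}(f_t)=e^{-i\delta t}\,\widehat{PS}_{j,k}(f)$.
\end{rem}

\begin{rem}
Normalize $dn$ by $\int_Ne^{-2\rho H(nw)}\,dn=1$. Then $\kappa$ is Harish-Chandra's $c$-function. Indeed, for $\re(i\mu)>0$ the integral $\int_NS_t\one_\mu(nw)\,dn$ converges, and by \eqref{charts} it equals $c(\mu)$ for all $t$. So $\kappa(\mu)=c(\mu)$ for these $\mu$. Now
\[
q(g)=\frac{i\mu+\rho}{2i\mu}\,\Big(1-\frac{d}{dt}\Big|_{t=0}H(a_tg)\Big)\,\one_\mu(g)
\]
and $H(nw)\ge0$, so the equality extends to real $\mu\ne0$ by dominated convergence. Thus \eqref{pairing} says that $PS_{k,k}(\chi)=1/c(\lambda_k)$. This is the pairing formula of \cite{AZ1,DFG,GHW} for the principal spectrum.
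\end{rem}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{GHW}

\bibitem[AZ1]{AZ1} N.~Anantharaman and S.~Zelditch, \emph{Patterson--Sullivan distributions and quantum ergodicity}, Ann. Henri Poincar\'e \textbf{8} (2007), 361--426.

\bibitem[AZ2]{AZ2} N.~Anantharaman and S.~Zelditch, \emph{Intertwining the geodesic flow and the Schr\"odinger group on hyperbolic surfaces}, Math. Ann. \textbf{353} (2012), 1103--1156.

\bibitem[BS]{BS} E.~P.~van den Ban and H.~Schlichtkrull, \emph{Asymptotic expansions and boundary values of eigenfunctions on Riemannian symmetric spaces}, J. Reine Angew. Math. \textbf{380} (1987), 108--165.

\bibitem[DP]{DP} B.~Delarue and G.~Palmirotta, \emph{Patterson--Sullivan and Wigner distributions of convex-cocompact hyperbolic surfaces}, arXiv:2411.19782.

\bibitem[DFG]{DFG} S.~Dyatlov, F.~Faure and C.~Guillarmou, \emph{Power spectrum of the geodesic flow on hyperbolic manifolds}, Anal. PDE \textbf{8} (2015), 923--1000.

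\bibitem[GHW]{GHW} C.~Guillarmou, J.~Hilgert and T.~Weich, \emph{High frequency limits for invariant Ruelle densities}, Ann. H. Lebesgue \textbf{4} (2021), 81--119.

\bibitem[Ha]{Ha} X.~Han, \emph{Schr\"odinger group along the horocycles and Egorov's theorem on compact hyperbolic surfaces}, arXiv:2611.04131.

\bibitem[HHS]{HHS} S.~Hansen, J.~Hilgert and M.~Schr\"oder, \emph{Patterson--Sullivan distributions in higher rank}, Math. Z. \textbf{272} (2012), 607--643.

\bibitem[He1]{He1} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Amer. Math. Soc., 2001.

\bibitem[He2]{He2} S.~Helgason, \emph{Geometric Analysis on Symmetric Spaces}, Amer. Math. Soc., 1994.

\bibitem[HS]{HS} J.~Hilgert and M.~Schr\"oder, \emph{Patterson--Sullivan distributions for rank one symmetric spaces of the noncompact type}, arXiv:0909.2142.

\bibitem[OS]{OS} T.~Oshima and J.~Sekiguchi, \emph{Eigenspaces of invariant differential operators on an affine symmetric space}, Invent. Math. \textbf{57} (1980), 1--81.

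\bibitem[S]{S} M.~Schr\"oder, \emph{Patterson--Sullivan distributions for symmetric spaces of the noncompact type}, Dissertation, Paderborn and Metz, 2010, arXiv:1012.1113.

\bibitem[SV]{SV} L.~Silberman and A.~Venkatesh, \emph{On quantum unique ergodicity for locally symmetric spaces}, Geom. Funct. Anal. \textbf{17} (2007), 960--998.

\bibitem[Z1]{Z1} S.~Zelditch, \emph{Pseudo-differential analysis on hyperbolic surfaces}, J. Funct. Anal. \textbf{68} (1986), 72--105.

\bibitem[Z2]{Z2} S.~Zelditch, \emph{Uniform distribution of eigenfunctions on compact hyperbolic surfaces}, Duke Math. J. \textbf{55} (1987), 919--941.

\end{thebibliography}

\end{document}
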